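\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rd}{\mathcal{R}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dep}{dep}

\title{Basic LP Gaps for CSPs Survive\\ Linearly Many Rounds of Cutting Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schoenebeck, Trevisan and Tulsiani proved that linearly many Lov\'asz--Schrijver rounds are needed to improve on the basic linear programming relaxation of Max-Cut. For Chv\'atal--Gomory cuts, Singh and Talwar proved a lower bound of $n^{\Omega(1)}$ rounds. We prove a linear lower bound for every finite-valued Constraint Satisfaction Problem. It holds even if each round applies the Lov\'asz--Schrijver operator together with all split cuts, or all cuts derived from a bounded number of integer linear forms. Moreover, the gap lost to $r$ rounds is $O(1/\log(n/r))$, and this rate is tight: the integrality ratio of Min-UnCut after $r$ rounds is $\Theta(\log(n/r))$.
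\end{abstract}

\section{Introduction}

An instance of a finite-valued Constraint Satisfaction Problem (CSP) consists of variables ranging over a finite domain and of constraints, each of which charges a cost that depends on a few variables. The aim is to minimize the average cost. Particular problems arise by fixing the allowed cost functions, the \emph{template}. For example, a two-element domain with the single function $[a=b]$ gives Min-UnCut, whose maximization form is Max-Cut.

Every such problem has a basic linear programming relaxation (BLP). It chooses a probability distribution for each constraint and asks only that these distributions agree on single variables. A long line of work, starting with~\cite{ABLT}, asks how far such a relaxation must be strengthened before its integrality gap improves. The following answer applies to all predicates. It is stated for maximization.

\begin{theorem}[\cite{GT}]\label{thm:old}
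Suppose that an instance of a Max-CSP has BLP value at least $c$ and optimum below $s$. Then for every $\gamma>0$ and infinitely many $n$, the same Max-CSP has an $n$-variable instance with optimum below $s+\gamma$ and value at least $c-\gamma$ at level $\Omega(\log n/\log\log n)$ of the Sherali--Adams hierarchy.
\end{theorem}

We prove a statement of this kind, with a linear number of rounds, for the procedures of integer programming described next.

\subsection{Cutting planes}

A Chv\'atal--Gomory cut rounds down the right-hand side of a valid inequality with integer coefficients. More generally, a split cut~\cite{CKS} is an inequality valid on both sides of a disjunction $\pi z\le\pi_0$ or $\pi z\ge\pi_0+1$, with $\pi$ and $\pi_0$ integral. One round adds all such cuts. The resulting linear program can be very large and depends on the instance, so lower bounds for extended formulations~\cite{CLRS} do not apply to it. Neither do lower bounds for the Sherali--Adams hierarchy: for hypergraph matching, a few Chv\'atal--Gomory rounds outperform linearly many Sherali--Adams levels~\cite{ST}. Another standard way to tighten a relaxation in rounds is the linear lift-and-project operator of Lov\'asz and Schrijver~\cite{LS}.

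Linear lower bounds on the number of rounds are known in special cases. Buresh-Oppenheim et al.~\cite{BGHMP} proved them for Max-SAT, for both Chv\'atal--Gomory cuts and the Lov\'asz--Schrijver operator. For lift-and-project methods they hold for predicates that support a pairwise independent distribution~\cite{BGMT}, a condition that no nontrivial binary predicate meets. Schoenebeck, Trevisan and Tulsiani~\cite{STT} proved them for the Lov\'asz--Schrijver operator on Max-Cut and Vertex Cover.

For Chv\'atal--Gomory cuts on Max-Cut and Unique Games, the best bound we know of is $n^{\Omega(1)}$ rounds. It is due to Singh and Talwar~\cite{ST} and builds on the Sherali--Adams gaps of~\cite{CMM}. These results leave the following problem open. \emph{Is there a finite-valued CSP for which a sublinear number of rounds of these procedures, alone or combined, improves the worst-case guarantee of BLP?}

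\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, shows that there is none, up to an arbitrarily small additive error. Every BLP gap survives $\Omega(n)$ rounds, each consisting of the Lov\'asz--Schrijver operator and all cuts derived from a bounded number of integer linear forms. It still survives if these rounds are interleaved with branching on variables in a tree with $2^{\Omega(n)}$ leaves. To our knowledge the linear bound is new already for Chv\'atal--Gomory cuts on Max-Cut. For the Lov\'asz--Schrijver operator on a general CSP, it replaces the bound $\Omega(\log n/\log\log n)$ given by Theorem~\ref{thm:old}.

The result is sharp in several respects. The optimum is always reached after $O(n)$ rounds. The dependence on the number $r$ of rounds is an additive term $O(1/\log(n/r))$, and Theorem~\ref{thm:uncut} shows that this is the right order. Finally, no linear bound of this kind holds for the Sherali--Adams hierarchy, which beats the ratio $1/2$ for Max-Cut at level $n^\alpha$ for every $\alpha>0$~\cite{HST}.

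We use the random instances of~\cite{KTW,GT}. The central step, Theorem~\ref{thm:fix}, writes a fractional solution as an average of solutions in which prescribed variables are integral and only a bounded neighbourhood of the integral part is disturbed. This extends the ``splashes'' of~\cite{STT} to arbitrary constraints, and it includes a closure step in the spirit of~\cite{AAT,STT}. The theorem also tolerates small perturbations of the solution, which is what allows us to handle cuts. There we distinguish between sparse and dense linear forms, as is done for Chv\'atal--Gomory cuts in~\cite{BGHMP,ST}.

\section{Preliminaries}

Logarithms are natural, and $[R]=\{1,\dots,R\}$.

\subsection{Instances and the basic relaxation}

Fix a domain $A$ of size $q\ge2$ and a template, that is, a finite set of cost functions on $A$ with values in $[0,1]$ and arities between $1$ and $k$. An \emph{instance} $I$ has a set of variables and a nonempty list of constraints. Each constraint applies a function from the template to a tuple of distinct variables. We write $\Opt(I)$ for the least average cost of an assignment.

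The \emph{factor graph} of $I$ has the variables and constraints as its \emph{nodes}, and joins each constraint to its variables. A set of nodes is \emph{full} if it contains the variables of each of its constraints. Let $\dep(u,u')$ be the least number of constraints on a path from $u$ to $u'$, ends included. In a rooted tree, the \emph{depth} of a node is this quantity measured from the root.

A point $y$ of the BLP polytope $P(I)$ gives each node $u$ a probability distribution $y_u$ on the assignments to the variables of $u$. It is required that $y_C$ has marginal $y_v$ for every constraint $C$ and every variable $v$ of $C$. Thus the coordinates of $y$ are pairs $(u,a)$ of a node and an assignment to it. The objective $\Val(y)$ is the average over $C$ of the expected cost of $C$ under $y_C$.

Let $y_C^\times$ be the product of the distributions $y_v$ over the variables of $C$. We say that $y$ has \emph{slack} $\sigma$ if $y_C\ge\sigma y_C^\times$ pointwise for all $C$.

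If a full set of nodes induces a tree, then $y$ defines a \emph{tree distribution} on its assignments. We sample one variable $v$ from $y_v$ and proceed outwards, sampling each constraint $C$ from $y_C$ conditioned on the variable already sampled. The result does not depend on the starting variable and has law $y_u$ at each node $u$.

\subsection{Rounds and branch-and-cut trees}

Let $K\subseteq[0,1]^d$ be convex. The Lov\'asz--Schrijver set $\LS(K)$ consists of the points $y$ for which there is a symmetric $d\times d$ matrix $Y$ with diagonal $y$ whose columns satisfy
\[
Y_i\in y_iK,\qquad y-Y_i\in(1-y_i)K\qquad(i\in[d]).
\]
For an integer $t\ge1$ let
\[
\Cut_t(K)=\bigcap_{\Pi\in\Z^{t\times d}}\conv\{z\in K:\Pi z\in\Z^t\},
\qquad \Rd_t(K)=\LS(K)\cap\Cut_t(K).
\]
Already $\Cut_1(K)$ satisfies all split cuts, and hence all Chv\'atal--Gomory cuts. These operators are monotone under inclusion, produce convex subsets of $K$, and keep its integer points. A \emph{round} is an application of $\Rd_t$.

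A \emph{branch-and-cut tree} starts with $P(I)$ at its root. At each vertex we may apply rounds to the current set, and then either stop or branch into the cases $z_i=0$ and $z_i=1$ for a coordinate $i$. The \emph{rank} of the tree is the largest number of rounds along a path from the root. Its \emph{bound} is the infimum of $\Val$ over the sets at its leaves. A tree with one leaf simply iterates $\Rd_t$.

\subsection{Two classical theorems}

We use Edmonds' description of the forest polytope~\cite{Edm}. A nonnegative vector on the edges of a graph is a convex combination of forests if its sum over the edges inside $U$ is at most $|U|-1$ for every nonempty vertex set $U$.

We also use the flatness theorem in the form of Kannan and Lov\'asz~\cite{KL}. There is an absolute constant $c_0$ with the following property. Let $\Lambda$ be a full-rank lattice in a $\tau$-dimensional real space, and let $Z$ be a convex body in that space. If every nonzero linear functional that is integral on $\Lambda$ varies by more than $c_0\tau^2$ on $Z$, then every translate of $Z$ meets $\Lambda$.

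\section{Sparse instances and sampling}\label{sec:sparse}

Fix an instance $I_0$ with $n_0$ variables and $m_0$ constraints, a number $\gamma\in(0,1]$, and a point $\mu\in P(I_0)$ such that $p:=\min_{v,a}\mu_v(a)$ is positive. Constants may depend on these data and on the template.

Given $n$, put $N=\lfloor n/n_0\rfloor$. Replace every variable $v$ of $I_0$ by the $N$ variables $\{v\}\times[N]$, and add isolated variables to reach a total of $n$. A \emph{copy} of a constraint of $I_0$ is obtained by replacing each of its variables $v$ by some $(v,j)$.

\begin{lemma}\label{lem:instance}
There are constants $D$, $\Delta\ge2$ and $\kappa_0\ge1$ such that, for all large $n$, some instance $I$ on these variables has the following properties.
\begin{enumerate}
\item It consists of at most $DN$ copies of each constraint of $I_0$, and has at least $DNm_0/(1+\gamma)$ constraints.
\item $\Opt(I)\ge\Opt(I_0)-\gamma$.
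\item Its factor graph has maximum degree at most $\Delta$ and girth at least $(\log N)/\kappa_0$.
\item Every subgraph with $1\le s<N$ nodes has at most $s+\kappa_0s/\log(N/s)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $DN$ copies of each constraint, with all indices $j$ independent and uniform. Put $m=DNm_0$. For a fixed assignment, the expected average cost equals that of a random assignment to $I_0$, so it is at least $\Opt(I_0)$. By Hoeffding's inequality, the average cost falls below $\Opt(I_0)-\gamma/2$ with probability at most $\exp(-\gamma^2m/2)$. For a large constant $D$, with probability $1-o(1)$ this happens for none of the $q^n$ assignments.

The constraints in a set of $s<N$ nodes have at most $ks$ positions. Each position lands in the set with probability at most $s/N$. So the expected number of $s$-sets spanning at least $h$ edges is at most
\[
\binom{n+m}{s}2^{ks}(s/N)^h\le b^s(s/N)^{h-s},\qquad b=3\cdot2^k(2n_0+Dm_0).
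\]
Let $\kappa_0=2\log(10b)$. Then item~4 fails with probability at most $\sum_{s\ge1}10^{-s}=1/9$. Taking $h=s$, the expected number of node sets of cycles of length at most $(\log N)/\kappa_0$ is at most $2\sqrt N$.

Delete one constraint from each such set, and delete every constraint that has a variable of degree above $\Delta$. By Markov's inequality, a given constraint is deleted for the second reason with probability at most $kDm_0/\Delta$. For a large constant $\Delta\ge k$ and large $n$, with probability at least $3/4$ we delete at most $\gamma m/2$ constraints. If all the good events occur, items 1--4 hold.
\end{proof}

From now on $I$ is this instance, $G$ is its factor graph and $P=P(I)$. For a positive integer $R$, put
\[
\eta=\frac{k+1}{R},\qquad \sigma=2^{k+1}\eta,\qquad
\varepsilon=\frac{2\sigma}{p^k},\qquad s_0=Ne^{-30\kappa_0R}.
\]
Until the end of Section~\ref{sec:round} we fix an $R$ with $\varepsilon\le1$ and $s_0\ge1$. Then $G$ has girth at least $30R$, and
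\begin{equation}\label{eq:sparse}
\text{every subgraph with $s\le s_0$ nodes has at most }\Bigl(1+\frac1{30R}\Bigr)s\text{ edges.}
\end{equation}
If $y\in P$ has slack $\sigma'\ge\sigma$, define $y_C^*$ by
\begin{equation}\label{eq:star}
y_C=\tfrac1R\,y_C^\times+\bigl(1-\tfrac1R\bigr)y_C^*.
\end{equation}
Since $1/R\le\sigma/2$, this is a probability distribution with the same marginals as $y_C$, and $y_C^*\ge(\sigma'/2)y_C^\times$.

The \emph{components} of a set $\K$ of constraints are those of the graph induced by $\K$ and all the variables. Call $\K$ \emph{shallow} if each component has diameter at most $4R$. By the girth bound, the components are then trees, and a constraint outside $\K$ has its variables in distinct components.

\begin{lemma}\label{lem:thin}
Let $X$ be full with $|X|\le s_0$. There is a random shallow set $\K\subseteq X$ that omits each constraint of $X$ with probability at most $\eta$.
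\end{lemma}

\begin{proof}
Give every edge inside $X$ the weight $1-1/R$. If a nonempty $U\subseteq X$ spans no cycle, the weight inside $U$ is at most $|U|-1$. Otherwise $|U|\ge30R$, and by~\eqref{eq:sparse} this weight is at most $(1-\frac1{2R})|U|\le|U|-1$. Edmonds' theorem gives a random forest that omits each edge with probability $1/R$.

Keep the constraints whose edges all lie in the forest. Root each resulting tree at a variable, choose a uniform residue modulo $R$, and discard the constraints whose depth has that residue. What remains is shallow, and each constraint is lost with probability at most $k/R+1/R$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $X$ be full, let $z\in P$, and let $\K\subseteq X$ be a random shallow set. Put $o_C=\Pr[C\notin\K]$, and suppose that $z_C\ge o_Cz_C^\times$ for every constraint $C\in X$. Draw $\K$, and sample its components inside $X$ independently from the tree distributions given by $z_v$ and
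\[
\tilde z_C=\frac{z_C-o_Cz_C^\times}{1-o_C}\qquad(o_C<1).
\]
The resulting assignment has law $z_u$ at every node $u\in X$.
\end{lemma}

\begin{proof}
Each $\tilde z_C$ is a probability distribution with marginals $z_v$. Given $\K$, every variable $v$ has law $z_v$, a constraint in $\K$ has law $\tilde z_C$, and a constraint outside $\K$ has law $z_C^\times$. Now average over $\K$.
\end{proof}

\section{The fixing theorem}

We define a family of points of $P$ that are integral on a small set and have a default value away from it. The \emph{default point} $\bar y$ gives the variable $(v,j)$ the distribution $\mu_v$, gives each copy of $C$ the distribution $(1-\varepsilon)\mu_C+\varepsilon\mu_C^\times$, and is uniform on the added isolated variables. It has slack $\varepsilon$, and item~1 of Lemma~\ref{lem:instance} gives
\begin{equation}\label{eq:default}
\Val(\bar y)\le(1+\gamma)\Val(\mu)+\varepsilon.
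\end{equation}

An \emph{ear} of a full set $X$ is a path of length between $2$ and $4R$ whose ends are in $X$ and whose inner nodes are not. Call $X$ \emph{closed} if it is full and has no ear.

Let $X$ be closed, and let $C\notin X$ be a constraint with a variable $w\in X$. This variable is unique. The \emph{fringe tree} of $C$ consists of the root $w$ and all nodes $u$ with $\dep(C,u)\le R$ in $G-w$. It is a full tree, and its nodes are within distance $2R$ of $w$. It meets $X$ only in $w$, and two fringe trees share no node outside $X$. Indeed, a failure of either claim would give an ear or a cycle of length at most $4R$.

A \emph{state} is a pair $(X,\alpha)$, where $X$ is closed and $\alpha$ assigns values to the variables of $X$. We identify it with the following point $y^{X,\alpha}$.
\begin{itemize}
\item On $X$ it consists of the point masses given by $\alpha$.
\item On a fringe tree with root $w$, choose $\rho\in[R]$ uniformly. Put $\bar y_C^\times$ on the constraints of depth $\rho$ and $\bar y_C^*$ on the others. Sample from the resulting tree distribution, starting with the value $\alpha(w)$ at the root. Each node receives its law in this experiment.
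\item On all other nodes it equals $\bar y$.
\end{itemize}
By~\eqref{eq:star}, if the value of the root is itself drawn from $\bar y_w$, then every node $u$ of the fringe tree has law $\bar y_u$. Call a coordinate $(u,a)$ \emph{compatible} with $\alpha$ if $a$ and $\alpha$ agree on their common variables.

\begin{lemma}\label{lem:state}
Every state $y=y^{X,\alpha}$ lies in $P$ and has slack $\sigma$. Its compatible coordinates are at least $\sigma^2$, and its other coordinates are zero.
\end{lemma}

\begin{proof}
The marginals agree for constraints in $X$ or in a fringe tree. Any other constraint has no variable in $X$, and meets fringe trees only in variables $v$ of depth $R$. These have law $\bar y_v$, because $\rho\le R$. Hence $y\in P$.

Let $C$ be a constraint in a fringe tree, with parent $u$. Given $\rho$ and the value of $u$, each assignment to the children of $C$ has probability at least $(\varepsilon/2)p^k=\sigma$. So $y_C(a)\ge\sigma y_u(a_u)\ge\sigma y_C^\times(a)$, and each child takes each value with probability at least $\sigma$. Finally, all coordinates of $\bar y$ are at least $\varepsilon p^k\ge\sigma$. The claims follow.
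\end{proof}

A \emph{successor} of $(X,\alpha)$ is a state $(X',\beta)$ such that $X'\supseteq X$ and $\beta$ extends $\alpha$. By Lemma~\ref{lem:state}, a coordinate that is $0$ or $1$ in a state has the same value in all its successors.

Given a closed set $X$ and a set $Q$ of nodes, we build a closed set $X+Q$ as follows. Start from $X$ and add the nodes of $Q$. Then, while the current set has an ear, add the inner nodes of one. After each of these additions do two things:
\begin{itemize}
\item add the variables of all new constraints;
\item then \emph{absorb}, that is, add in full, every fringe tree of $X$ that has a non-root node in the current set.
\end{itemize}
Fringe trees are disjoint outside $X$, so one absorption never triggers another. At the end, every fringe tree of $X$ is either contained in $X+Q$ or is a fringe tree of $X+Q$.

A closed set, or a state on it, has \emph{level} $\ell$ if the set arises from $\emptyset$ by such extensions, with sets $Q$ of total size at most $\ell$. Put
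\[
L=\frac{s_0}{27R\,\Delta^{6R+2}}.
\]

\begin{lemma}\label{lem:size}
A closed set of level $\ell\le L$, together with its fringe trees, has at most $s_0$ nodes.
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. Throughout the construction we maintain a subgraph $S$ of the current set, such that every node of the current set is joined to $S$ by a path of length at most $4R+1$ inside that set.

When a new node of some $Q$ is added, put it in $S$ as an isolated node. When an ear is added, join each of its ends to $S$ by such a path, stopped at its first node in $S$, and then put the ear in $S$. The variables added afterwards are adjacent to $S$. An absorbed tree has diameter at most $4R$ and contains a node within distance $1$ of $S$. So the invariant is kept.

Each ear adds at most $13R$ nodes to $S$, and raises the number of edges minus the number of nodes by one. Each node of a set $Q$ lowers this difference by at most one. Suppose that the total number of ears reaches $2\ell$. At that moment $S$ has at most $27R\ell\le s_0$ nodes and at least $\ell$ more edges than nodes, contrary to~\eqref{eq:sparse}. Hence there are fewer than $2\ell$ ears, and $|S|\le27R\ell$ at the end. Every node to be counted is within distance $6R+1$ of $S$, so there are at most $27R\ell\Delta^{6R+2}\le s_0$ of them.
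\end{proof}

\begin{theorem}\label{thm:fix}
Let $y=y^{X,\alpha}$ have level $\ell$, let $Q$ be a set of nodes with $\ell+|Q|\le L$, and put $X'=X+Q$. Let $z\in P$ agree with $y$ on $X$ and on all nodes outside $Q$.
\begin{enumerate}
\item If a random assignment $\beta$ to the variables of $X'$ has law $z_u$ at every $u\in X'$, then it extends $\alpha$, and $z=\E\,y^{X',\beta}$.
\item If $z$ has slack $\eta$, then such a $\beta$ exists. In particular, $z$ is a convex combination of successors of $y$ that have level $\ell+|Q|$ and are integral on $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $z$ agrees with $y$ on $X$, the assignment $\beta$ extends $\alpha$. The identity in item~1 holds on $X'$ by assumption. Outside $X'$ we have $z=y$, and there are three cases.

On a fringe tree of $X'$ that is also a fringe tree of $X$, the value of the root is unchanged, so $y^{X',\beta}=y$. A node in no fringe tree of $X'$ is in no fringe tree of $X$ either, and there both points equal $\bar y$.

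Finally, let $T$ be a fringe tree of $X'$ but not of $X$, with root $w$. The set $T\setminus\{w\}$ avoids $X'$ and the other fringe trees of $X'$. So it avoids $X$ and all fringe trees of $X$, and $z=\bar y$ on it. Taking a marginal of the constraint of $T$ at $w$ gives $z_w=\bar y_w$. Thus $\beta(w)$ has law $\bar y_w$, and $\E\,y^{X',\beta}=\bar y=z$ on $T$.

Item~2 follows from Lemmas~\ref{lem:size}, \ref{lem:thin} and~\ref{lem:sample}.
\end{proof}

\section{Surviving one round}\label{sec:round}

For a state $y$, let $H_\ell(y)$ be the convex hull of its successors of level $\ell$. We show that a state survives one round if its successors of a somewhat higher level are present. For the Lov\'asz--Schrijver operator, the only requirement that Theorem~\ref{thm:fix} does not give at once is the symmetry of the matrix.

\begin{proposition}\label{prop:LS}
Put $w_1=\Delta^{2R+3}$. If $y=y^{X,\alpha}$ has level $\ell\le L-w_1$, then $y\in\LS(H_{\ell+w_1}(y))$.
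\end{proposition}

\begin{proof}
For each node $u$ we construct a random successor $Z^u$ of $y$ that is integral at $u$. The set $B=\{u':\dep(u,u')\le R+1\}$ is a full tree with at most $w_1$ nodes. Choose $\rho\in\{2,\dots,R+1\}$ uniformly. Call a constraint $C\in B$ \emph{broken} if $\dep(u,C)\equiv\rho\pmod R$, and call a node $u'$ \emph{inner} if $\dep(u,u')<\rho$. The variables of $u$ are always inner.

Obtain $y^\rho\in P$ from $y$ by putting $y_C^\times$ on the broken constraints and $y_C^*$ on the other constraints of $B$. This point has slack $\sigma/2\ge\eta$ and agrees with $y$ on $X$ and outside $B$. Each constraint of $B$ is broken with probability $1/R$, so $\E\,y^\rho=y$ by~\eqref{eq:star}.

Given $\rho$, draw $\K$ from Lemma~\ref{lem:thin} for the set $X+B$. Remove the broken constraints from $\K$, and insert all unbroken inner constraints. The constraints $C$ with $\dep(u,C)=\rho$ are now absent, so no component contains both inner and non-inner nodes. The inner nodes form a tree of radius at most $2R$, so the modified set is shallow. The omission probability is $1$ for broken constraints, $0$ for unbroken inner ones, and at most $\eta$ for the rest. Hence Lemma~\ref{lem:sample} applies to $y^\rho$ and yields an assignment $\beta$. By its construction,
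\begin{itemize}
\item[$(\ast)$] given $\rho$, the inner variables follow the tree distribution of $y^\rho$ and are independent of the other variables.
\end{itemize}
Let $Z^u=y^{X+B,\beta}$. Theorem~\ref{thm:fix} gives $\E[Z^u\mid\rho]=y^\rho$, and so $\E Z^u=y$.

For a coordinate $i=(u,a)$, define the column $Y_i=\E[Z^u_iZ^u]$. Since $Z^u_i\in\{0,1\}$, the conditions on the diagonal and on the columns hold. It remains to show, for $j=(u',a')$, that
\begin{equation}\label{eq:sym}
\E[Z^u_iZ^u_j]=\E[Z^{u'}_iZ^{u'}_j].
\end{equation}

Suppose first that $\dep(u,u')>R+1$. No variable of $u'$ is inner. No root of a fringe tree of $X+B$ is inner either, since all constraints at an inner variable lie in $B$. So $Z^u_j$ depends only on non-inner variables. By $(\ast)$ and $y^\rho_j=y_j$, the left side of~\eqref{eq:sym} is $\E[y_i^\rho y_j^\rho]=y_iy_j$. The same argument applies to the right side.

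Now let $\dep(u,u')=h\le R+1$. Let $C_1,\dots,C_h$ be the constraints on the unique shortest path from $u$ to $u'$, and let $T$ be the smallest full set containing that path. We claim that, given $\rho$, the joint law of $\beta$ at $u$ and $u'$ is the one given by the tree distribution of $y^\rho$ on $T$.
\begin{itemize}
\item If $u'$ is inner, this is $(\ast)$.
\item If $u'=C_\rho$, then one variable of $u'$ is inner. The others lie in distinct non-inner components, so they are sampled independently from their marginals, as $y^\rho_{u'}=y_{u'}^\times$ requires.
\item Otherwise the broken constraint $C_\rho$ lies strictly between $u$ and $u'$. In both experiments the two nodes are then independent, with laws $y^\rho_u$ and $y^\rho_{u'}$.
\end{itemize}
The tree distribution on $T$ is determined by the set of indices $g$ for which $C_g$ is broken. This set is the intersection of $[h]$ with a uniform residue class modulo $R$. Its law is unchanged by the reversal $g\mapsto h+1-g$, which proves~\eqref{eq:sym}.
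\end{proof}

For cuts we use the parameters
\[
\zeta=\frac{\sigma^2}{4q^k},\qquad J=\Bigl\lfloor\frac{c_0t^2}{\zeta}\Bigr\rfloor+1,\qquad
w_0=ktJ(\Delta+1),\qquad w_2=tw_0=O(t^4R^2).
\]

\begin{proposition}\label{prop:cut}
If $y=y^{X,\alpha}$ has level $\ell\le L-w_2$, then $y\in\Cut_t(H_{\ell+w_2}(y))$.
\end{proposition}

\begin{proof}
Let $\Phi_\alpha$ be the affine space of real vectors that satisfy the equations of $P$ and vanish on the coordinates incompatible with $\alpha$. Fix $\Pi\in\Z^{t\times d}$ and put $\tau=\dim\Pi(\Phi_\alpha)\le t$. We prove by induction on $\tau$ that every state $y$ of level $\ell\le L-\tau w_0$ satisfies
\begin{equation}\label{eq:ind}
y\in\conv\{z\in H_{\ell+\tau w_0}(y):\Pi z\in\Z^t\}.
\end{equation}

We first choose coordinates on $\Phi_\alpha$. Fix $a_0\in A$. Let $U$ be a nonempty set of variables outside $X$ that is a singleton or lies within one constraint. If $|U|\ge2$, this constraint is unique by the girth bound. For $b\in(A\setminus\{a_0\})^U$, the \emph{moment} $\xi_{U,b}(z)$ is the mass that $z$ gives to the event that $U$ receives $b$.

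Expand the indicator of $x=a_0$ as $1-\sum_{a\ne a_0}[x=a]$. This writes each coordinate of $z\in\Phi_\alpha$ as a combination of $1$ and at most $q^k$ moments, with coefficients in $\{0,\pm1\}$. Conversely, these formulas turn any values of the moments into a point of $\Phi_\alpha$. Hence on $\Phi_\alpha$ we have
\[
\Pi z=c+M\xi(z),
\]
where $c$ is an integer vector and $M$ is an integer matrix of rank $\tau$. If $\tau=0$, then $\Pi y=c$ and~\eqref{eq:ind} holds. Let $\tau\ge1$.

\emph{Case 1: some nonzero vector $\lambda M$ in the row space has fewer than $tJ$ nonzero entries.}
Let $Q$ consist of the variables in the corresponding moments, so $|Q|\le w_0$. By Theorem~\ref{thm:fix}, the point $y$ is a convex combination of successors $(X+Q,\beta)$. For each of them, $\Phi_\beta\subseteq\Phi_\alpha$, and $\lambda\Pi$ is constant on $\Phi_\beta$ but not on $\Phi_\alpha$. Thus $\dim\Pi(\Phi_\beta)<\tau$, and the induction hypothesis applies.

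\emph{Case 2: there is no such vector.}
Then deleting fewer than $tJ$ columns does not lower the rank of $M$. So we can greedily choose $J$ disjoint sets of columns, each a basis of the column space $W$. Let $F$ index their union, so $|F|\le tJ$, and put
\[
Z=\{M\delta:\ \delta\text{ is supported on }F,\ \|\delta\|_\infty\le\zeta/2\}.
\]
The lattice $\Lambda=W\cap\Z^t$ contains the columns of $M$. A nonzero functional on $W$ that is integral on $\Lambda$ has absolute value at least $1$ on some column of each basis. It therefore varies by at least $J\zeta>c_0\tau^2$ on $Z$. By the flatness theorem, every translate of $Z$ in $W$ meets the coset $\Lambda'=\Lambda-M\xi(y)$.

It follows that $0\in\conv(\Lambda'\cap2Z)$. Otherwise some linear functional $\varphi$ is positive on the finite set $\Lambda'\cap2Z$. Let $x$ minimize $\varphi$ on $Z$. The translate $x+Z\subseteq2Z$ meets $\Lambda'$, but $\varphi\le0$ on it because $Z=-Z$. This is a contradiction.

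So there is a finitely distributed random vector $\delta$, supported on $F$, such that $\|\delta\|_\infty\le\zeta$, $M\delta\in\Lambda'$ and $M\E\delta=0$. Let $z\in\Phi_\alpha$ have the moments $\xi(y)+\delta-\E\delta$. Then $\E z=y$ and $\Pi z\in\Z^t$.

Every coordinate of $z$ differs from that of $y$ by at most $2\zeta q^k=\sigma^2/2$. By Lemma~\ref{lem:state}, we get $y/2\le z\le3y/2$. Therefore $z\in P$, and $z$ has slack $\sigma/2^{k+1}=\eta$. Moreover, $z$ agrees with $y$ on $X$, and differs from $y$ only at the variables occurring in $F$ and at their constraints. These are at most $w_0$ nodes. Theorem~\ref{thm:fix} gives $z\in H_{\ell+w_0}(y)$, which proves~\eqref{eq:ind}.
\end{proof}

\section{Main result}

We now iterate the two propositions. A single instance works for all numbers of rounds.

\begin{theorem}\label{thm:main}
Let $I_0$ be an instance, let $\mu\in P(I_0)$ satisfy $\mu_v(a)>0$ for all variables $v$ and values $a$, and let $\gamma\in(0,1]$. There is a constant $\kappa$ such that, for all large $n$, some instance $I$ over the same template, with $n$ variables and $O(n)$ constraints, has the following properties.
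\begin{enumerate}
\item $\Opt(I)\ge\Opt(I_0)-\gamma$.
\item Let $r,t$ be positive integers with $rt^4\le n/2$. Every branch-and-cut tree for $I$ that uses $\Rd_t$, has rank at most $r$ and has at most $2^r$ leaves has bound at most
\begin{equation}\label{eq:main}
(1+\gamma)\Val(\mu)+\frac{\kappa}{\log\bigl(n/(rt^4)\bigr)}.
\end{equation}
In particular, this bounds the value of the relaxation $\Rd_t^r(P(I))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $I$ from Lemma~\ref{lem:instance}, so that item~1 holds. Put $w=\max(w_1,w_2)$. There is a constant $\kappa_1$ such that, for all $R\ge1$,
\[
L\ge ne^{-\kappa_1R}\qquad\text{and}\qquad w+1\le t^4e^{\kappa_1R}.
\]
Choose $R=\lfloor\log(n/(rt^4))/(2\kappa_1)\rfloor$. If $R$ is below the constant needed for $\varepsilon\le1$, then~\eqref{eq:main} exceeds $1$ for large $\kappa$, and the claim holds because integer points survive. Otherwise $r(w+1)\le L$. In particular $s_0\ge1$, so Sections~\ref{sec:sparse}--\ref{sec:round} apply.

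Each vertex of the tree has a face of $P$, defined by the branchings above it. We walk down from the root, keeping a state in the current face and starting with $\bar y$. Suppose that the tree branches on the coordinate $i=(u,a)$ and the current state is $y$. If $y_i\in\{0,1\}$, we follow the corresponding branch. Otherwise we apply Theorem~\ref{thm:fix} with $z=y$ and $Q=\{u\}$. It shows that the faces of both children contain a successor whose level is higher by one. We move to a child with at most half of the remaining leaves. This can happen at most $r$ times, so we reach a leaf whose face $P'$ contains a state $y$ of level $r$.

All successors of a state in $P'$ lie in $P'$. By Propositions~\ref{prop:LS} and~\ref{prop:cut} and induction on $j$, every state in $P'$ of level $\ell\le L-jw$ belongs to $\Rd_t^j(P')$. Hence $y\in\Rd_t^r(P')$. By monotonicity, the set at our leaf contains $\Rd_t^r(P')$.

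By Lemma~\ref{lem:size}, the point $y$ differs from $\bar y$ on at most $s_0$ constraints, out of at least $N/2$. With~\eqref{eq:default} this gives
\[
\Val(y)\le(1+\gamma)\Val(\mu)+\varepsilon+2s_0/N=(1+\gamma)\Val(\mu)+O(1/R).\qedhere
\]
\end{proof}

Any BLP solution can be given positive marginals by mixing in a small multiple of the uniform point. This yields the promised statement for arbitrary gaps.

\begin{corollary}\label{cor:linear}
Let an instance have BLP value $c$ and optimum $s$. For all $\gamma>0$ and $t\ge1$ there is $\delta>0$ such that, for all large $n$, the same template has an $n$-variable instance with optimum at least $s-\gamma$ on which every branch-and-cut tree using $\Rd_t$, of rank at most $\delta n$ and with at most $2^{\delta n}$ leaves, has bound at most $c+\gamma$.
\end{corollary}

\begin{example}
In each of the following instances, BLP satisfies all constraints using uniform marginals.
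\begin{itemize}
\item Max-Cut on a large complete graph, where about $1/2$ of the edges can be cut.
\item Max-2SAT with all four clauses on two variables, where $3/4$ can be satisfied.
\item The unique game with all $q$ equations $x-x'=a$ over $\Z_q$, where $1/q$ can be satisfied.
\end{itemize}
So $\Omega(n)$ rounds are needed to improve the ratios $1/2$, $3/4$ and $1/q$ by any constant.
\end{example}

We finish by showing that the last term of~\eqref{eq:main} has the right order in $n/r$. The upper bound below combines variance reduction by conditioning, as in~\cite{BRS}, with the random partitions of~\cite{CKR}.

\begin{theorem}\label{thm:uncut}
Let $1\le r\le n/2$. The worst-case integrality ratio of Min-UnCut on $n$ vertices, after $r$ applications of any one of $\LS$, $\Cut_1$ and $\Rd_1$, is $\Theta(\log(n/r))$.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:main} to a triangle, with $\Val(\mu)=0$, $\Opt(I_0)=1/3$ and $\gamma=1/12$.

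For the upper bound, let $K_j$ be the relaxation after $j$ applications. We use only one property: for any vertex $v$, a point of $K_j$ is an average of points of $K_{j-1}$ that are integral at $v$. We call this conditioning on $v$.

Let the domain be $\{-1,1\}$. For a point $y$, let $x_v$ be the mean of $y_v$, and give each edge $e$ its expected cost $\lambda_e$ as a length. Then $|x_u+x_v|\le2\lambda_e$ for $e=uv$. So a walk from $v$ to $u$ with $h$ edges and length $\lambda$ satisfies
\begin{equation}\label{eq:walk}
|x_u-(-1)^hx_v|\le2\lambda.
\end{equation}
Put $b=8n/r$. Call $v$ \emph{heavy} if $|x_v|\le1/2$ and more than $b$ vertices are within distance $1/16$ of $v$.

Start with any $y\in K_r$ and any $c>\Val(y)$. The potential
\[
\Psi(y)=\frac{\Val(y)}{c}+\frac1n\sum_u(1-x_u^2)
\]
is nonnegative and initially below $2$. If $v$ is heavy, write $y=\E y'$ by conditioning on $v$. Then $\E|x_v'-x_v|=1-x_v^2\ge3/4$. For $u$ within distance $1/16$ of $v$, apply~\eqref{eq:walk} to $y$ and $y'$ along the same short path. This gives $\E|x_u'-x_u|\ge1/2$, so $x_u'$ has variance at least $1/4$. Hence some outcome has $\Psi(y')<\Psi(y)-2/r$, and we pass to it. This cannot be done $r$ times. We therefore reach a point $y\in K_1$ with $\Val(y)<2c$ and no heavy vertex. At this point every odd closed walk has length at least $1$: condition on one of its vertices, apply~\eqref{eq:walk}, and take expectations.

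To round $y$, choose $\theta\in[1/4,1/2]$ uniformly and put $U=\{v:|x_v|\le\theta\}$. Give each $v\notin U$ the sign of $x_v$. Choose $\rho\in[1/64,1/32]$ and an ordering of $U$ uniformly. The \emph{centre} of $v\in U$ is the first vertex of $U$ within distance $\rho$ of $v$. Give $v$ the value $(-1)^h$, where $h$ is the number of edges on a shortest path to its centre.

An edge with $\lambda_e>1/32$ costs at most $32\lambda_e$. Consider an edge $e=uv$ with $\lambda_e\le1/32$. If both ends lie outside $U$, they have opposite signs. Exactly one end lies in $U$ with probability at most $8\lambda_e$. If both ends have the same centre, they receive opposite values, since otherwise there is an odd closed walk of length at most $3/32$.

It remains to bound the probability that $u,v\in U$ have different centres. All candidate centres are within distance $1/16$ of $u$, so there are at most $b$ of them. List them by distance to $\{u,v\}$. If the centres differ, the first vertex in the random order that is within $\rho$ of either end is within $\rho$ of only one. For this to be the $j$th candidate, $\rho$ must fall in an interval of length at most $\lambda_e$, and the candidate must precede the $j-1$ listed before it. The probability is thus at most $\sum_{j\le b}64\lambda_e/j$.

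Summing over the edges, the expected cost is $O(c\log b)=O(c\log(n/r))$.
\end{proof}

\section{Conclusion}

For every finite-valued CSP, linearly many rounds of linear lift-and-project and general-purpose cuts are needed to improve the worst-case guarantee of the basic relaxation by a constant. For Min-UnCut, the trade-off between the number of rounds and the integrality ratio is determined up to a constant factor.

Our bounds restrict the rank of cuts and allow branching only on coordinates. Does Corollary~\ref{cor:linear} remain true for trees of exponential size that branch on arbitrary split disjunctions? The proof also needs finite costs, because it replaces some local distributions by products of their marginals. Which templates with hard constraints keep their BLP gap for linearly many rounds?

\end{document}
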